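\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IW}{\mathbb{W}}
\newcommand{\w}{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Directed Polymers at Weak Disorder are Diffusive\\ by Jensen's Inequality}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Comets and Yoshida that a directed polymer
in random environment obeys the invariance principle throughout the weak disorder
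region. If the paths are given complex weights in a narrow sector, the real part of
the square root of the partition function is concave in the weight of each site.
Jensen's inequality and Donsker's theorem then give the result. We need neither the
FKG inequality nor the uniform integrability of the normalized partition function,
which are the two ingredients of the shortest previous proof.
\end{abstract}

{\footnotesize\noindent{\bf Short Title.} Diffusivity by Jensen's Inequality}

\section{Introduction}

A directed polymer is a random walk reweighted by the values of a random field
along its space-time graph. Let $\Omega$ be the set of nearest neighbor paths
$\w=(\w_t)_{t\ge0}$ in $\Z^d$ with $\w_0=0$, with the product topology, and let $P$
be the law of the simple random walk. The environment
$\eta=\{\eta(t,x);\,t\ge1,\,x\in\Z^d\}$ is an i.i.d.\ family of real random variables
with law $Q$. We write $P[X]$, $Q[Y]$ for expectations, and we suppose that
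$\lambda(\beta)=\ln Q[\exp\{\beta\eta(1,0)\}]$ is finite for all real $\beta$. At
inverse temperature $\beta\ge0$, the {\bf polymer measure} is
$$
\mu_n(d\w)=Z_n^{-1}\exp\Big\{\beta\sum_{t=1}^n\eta(t,\w_t)\Big\}\,P(d\w),
$$
where $Z_n$ makes the total mass equal to one.

Bolthausen \cite{Bol89} observed that $W_n=Z_n/Q[Z_n]$ is a positive martingale, and
that its limit $W_\infty$ is either a.s.\ positive or a.s.\ zero. These cases are
called {\bf weak disorder} and {\bf strong disorder}. We set
$$
\beta_{\rm c}=\sup\{\beta\ge0;\ \mbox{weak disorder holds at }\beta\}.
$$

The question is whether the environment changes the scaling limit of the walk. Extend
$\w$ to real times by linear interpolation, and consider
$$
\w^{(n)}=\big(\w_{nt}/\sqrt n\big)_{t\ge0}
$$
as an element of $\IW=C([0,\infty),\R^d)$, with the topology of locally uniform
convergence. Let $B$ be Brownian motion with diffusion matrix $d^{-1}I_d$, and
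${\bf E}$ its expectation. The first answer came from second moment computations
\cite{ImSp88,Bol89,AlZh96,SoZh96}.

\medskip
{\bf Theorem A}\quad{\it Let $d\ge3$ and
$\lambda(2\beta)-2\lambda(\beta)<-\ln P(\exists n>0:\w_n=0)$. Then the disorder is
weak, and $Q$-a.s.\ the law of $\w^{(n)}$ under $\mu_n$ converges to that of $B$.}
\medskip

Comets and Yoshida \cite[Theorem 1.2]{CY06} removed the second moment condition, with
convergence in probability in the conclusion. Their proof studies two independent
polymers in infinite volume. It uses the summability of their overlaps, a Doob
decomposition, and an almost sure central limit theorem. Junk \cite{Jun21} found
another approach to the endpoint, for bounded bond disorder and $\beta<\beta_{\rm c}$.
The shortest proof known to us is due to Lacoin \cite{Lac24}; its ideas were recently
applied to polymers with a fixed endpoint in \cite{JL26}. It starts from the following
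consequence of the Harris--FKG inequality.

\medskip
{\bf Theorem B} (\cite{Lac24})\quad{\it For measurable $g:\Omega\to[0,1]$ and $m\le n$,
$$
Q\big[\,|W_n\mu_n[g]-W_m\mu_m[g]|\,\big]\le Q\big[\,|W_n-W_m|\,\big].
$$}

A separate argument, based on the shift invariance of the environment, shows that weak
disorder makes $(W_n)$ uniformly integrable. The right-hand side is then small for
large $m$, so that $\mu_n$ can be replaced by $\mu_m$, to which Donsker's theorem
applies.

We prove the theorem of Comets and Yoshida without any of these results, apart from
Donsker's theorem.

\begin{theorem}\label{th:main}
Assume weak disorder. Then, for every bounded continuous $F:\IW\to\R$,
$$
\lim_{n\to\infty}\mu_n[F(\w^{(n)})]={\bf E}F(B)\quad\mbox{in $Q$-probability.}
$$
In particular, this is true for every $\beta\in[0,\beta_{\rm c})$.
\end{theorem}

The dimension plays no role in the proof, although the hypothesis is of interest only
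for $d\ge3$ \cite{CaHu02,CSY03}. We also obtain the version for the infinite volume
polymer measure \cite[Theorem 5.1]{CY06}.

The idea is that, for $|f|\le1/3$, the complex fractional moment
$$
Q\Big[\Re\sqrt{W_n(1+i\mu_n[f])}\,\Big]
$$
is non-increasing in $n$. It is at least $Q[\sqrt{W_n}]$, and the excess measures the
size of $\mu_n[f]$. Hence the excess can grow after time $m$ by no more than
$Q[\sqrt{W_m}]-Q[\sqrt{W_n}]$. This is small for large $m$ simply because a
non-increasing positive sequence converges. Thus one second derivative replaces both
the correlation inequality and the proof of uniform integrability.

To our knowledge this monotonicity is new, but the devices behind it are not. The
comparison of $\mu_n$ with $\mu_m$ is Lacoin's strategy \cite{Lac24}. Real fractional
moments of $W_n$ are a standard tool \cite{CaHu02,CSY03,CY06}, and so is convexity in
the weight of one site at a time, see e.g.\ \cite[Section 5]{Lac25}. Controlling one
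martingale by another through a function that is concave in the permitted directions is
Burkholder's method \cite{Bur84}. Real parts of complex powers serve a similar purpose
for conjugate harmonic functions \cite{Pic72}.

Section \ref{sec:not} fixes the notation. Section \ref{sec:mon} proves monotonicity of
the fractional moment, in time and then in temperature. Section \ref{sec:clt} contains
the central limit theorems. The limit in Theorem \ref{th:main} needs only Lemma
\ref{lem:conc}, Proposition \ref{prop:time} and Step 1 of Section \ref{sec:clt}.

\section{Notations and known facts}\label{sec:not}

Put
$$
e(t,x)=\exp\{\beta\eta(t,x)-\lambda(\beta)\},\qquad
\zeta_n(\w)=\prod_{t=1}^n e(t,\w_t).
$$
The weights $e(t,x)$ are independent and positive, with mean one. We have
$W_n=P[\zeta_n]$ and $W_n\mu_n[f]=P[f\zeta_n]$. As a positive martingale, $W_n$
converges $Q$-a.s.\ to a finite limit $W_\infty$.

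We take Donsker's theorem in the following form \cite{Str11}: under $P$, the path
$\w^{(n)}$ converges in law to $B$ in $\IW$. For fixed $m$ and fixed $\eta$, the steps
after time $m$ are, under $\mu_m$, those of a simple random walk. Resampling the first
$m$ steps uniformly and independently therefore produces a path with law $P$, which
stays within distance $2m$ of the original one at all times. After rescaling this
distance is at most $2m/\sqrt n$. Hence, for bounded continuous $F$,
\begin{equation}\label{eq:donsker}
\lim_{n\to\infty}\mu_m[F(\w^{(n)})]={\bf E}F(B)\quad\mbox{for every $m$ and every $\eta$.}
\end{equation}

The rest of this section is needed only for the statements on $\beta_{\rm c}$ and on
infinite volume. Let $\theta_{m,x}\eta=\eta(m+\cdot\,,x+\cdot)$. For $k\ge m$ and a
nearest neighbor path $\gamma=(\gamma_0,\dots,\gamma_m)$ from the origin, the Markov
property gives
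\begin{equation}\label{eq:markov}
W_k\,\mu_k(\w_{[0,m]}=\gamma)=(2d)^{-m}\zeta_m(\gamma)\,W_{k-m}\circ\theta_{m,\gamma_m}.
\end{equation}
Sum over $\gamma$ and let $k\to\infty$. This shows that, up to a null set, the event
$\{W_\infty>0\}$ does not depend on the first $m$ time layers of $\eta$. By
Kolmogorov's law it has probability $0$ or $1$.

At weak disorder, (\ref{eq:markov}) also shows that, $Q$-a.s., the $\mu_k$-probability
of every cylinder converges. Since $\Omega$ is compact, $\mu_k$ then converges weakly to
the probability measure $\mu$ given by
$$
\mu(\w_{[0,m]}=\gamma)=(2d)^{-m}\zeta_m(\gamma)\,
\frac{W_\infty\circ\theta_{m,\gamma_m}}{W_\infty}.
$$
This is the infinite volume Markov chain of \cite[Section 4]{CY06}.

\section{A complex fractional moment and monotonicity}\label{sec:mon}

Powers of complex numbers are taken with the principal branch. For $r\in\R$, let
$$
\phi(r)=\Re\sqrt{1+ir}=\Big(\frac{1+\sqrt{1+r^2}}2\Big)^{1/2}.
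$$
This function is continuous and strictly increasing in $|r|$, with $\phi(0)=1$.

\begin{proposition}\label{prop:time}
For every measurable $f:\Omega\to[-\frac13,\frac13]$ and all $m\le n$,
\begin{equation}\label{eq:key}
Q\big[\sqrt{W_n}\,\phi(\mu_n[f])\big]\le Q\big[\sqrt{W_m}\,\phi(\mu_m[f])\big].
\end{equation}
\end{proposition}

The proposition comes from the next lemma. Let $\Lambda_n$ be the finite set of sites
$(t,x)$, $1\le t\le n$, that the walk can visit.

\begin{lemma}\label{lem:conc}
With $f$ as above, define for $s\in(0,\infty)^{\Lambda_n}$
$$
G(s)=P\Big[(1+if)\prod_{t=1}^n s(t,\w_t)\Big].
$$
Then $\Re\sqrt{G(s)}$ is positive, and concave in each coordinate of $s$ separately.
\end{lemma}

\noindent Proof: The function $1+if$ takes values in the closed convex cone
$$
S=\{z\in\C;\ |\Im z|\le\tfrac13\Re z\},
$$
whose non-zero elements satisfy $|\arg z|\le\arctan\frac13<\frac13$. So $G\in S$, and
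clearly $\Re G>0$. This gives $\Re\sqrt G>0$.

Fix all the coordinates except $\sigma=s(t,x)$. A path uses the site $(t,x)$ at most
once, so $G=u+v\sigma$ with $u,v$ not depending on $\sigma$. The coefficient $v$ is the
integral of $1+if$ against a non-negative weight, and so $v\in S$. Therefore
$$
\frac{\partial^2}{\partial\sigma^2}\Re\sqrt G=-\frac14\Re\big(v^2G^{-3/2}\big)\le0,
$$
because either $v=0$, or
$|\arg(v^2G^{-3/2})|\le2\cdot\frac13+\frac32\cdot\frac13=\frac76<\frac\pi2$.
\qed

\noindent Proof of Proposition \ref{prop:time}: At $s=(e(t,x))_{(t,x)\in\Lambda_n}$ we
have $G=W_n(1+i\mu_n[f])$, so the left-hand side of (\ref{eq:key}) is
$Q[\Re\sqrt G]$. Replace the weights $e(t,x)$ with $t>m$ by their mean $1$, one at a
time. By independence, Lemma \ref{lem:conc} and Jensen's inequality, no replacement
decreases $Q[\Re\sqrt G]$. At the end $G=W_m(1+i\mu_m[f])$, which gives the right-hand
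side.
\qed

The lemma with $f=0$ also gives monotonicity in the temperature, which we need only for
the last sentence of Theorem \ref{th:main}. The result is from \cite[Theorem 1.1]{CY06}.
The proof by convex comparison is known as well, see \cite{Ngu16} and
\cite[Section 5]{Lac25}, and we include it for completeness.

\begin{proposition}\label{prop:beta}
Weak disorder holds for every $\beta\in[0,\beta_{\rm c})$.
\end{proposition}

\noindent Proof: Choose $\tilde\beta>\beta$ at which weak disorder holds. Let $e$ and
$\tilde e$ be the weights of one site at $\beta$ and $\tilde\beta$. Both $e$ and
$\tilde e/e$ are non-decreasing in $\eta$, so there is a constant $c>0$ such that
$e\ge c$ when $\tilde e>e$, and $e\le c$ when $\tilde e<e$. For a positive, concave and
differentiable function $\psi$ on $(0,\infty)$, it follows that
$$
\psi(\tilde e)-\psi(e)\le\psi'(e)(\tilde e-e)\le\psi'(c)(\tilde e-e).
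$$
The last term has mean zero, so $Q[\psi(\tilde e)]\le Q[\psi(e)]$. Changing the weights
one at a time and using Lemma \ref{lem:conc} with $f=0$, we get
$Q[W_n(\tilde\beta)^{1/2}]\le Q[W_n(\beta)^{1/2}]$. The square roots are bounded in
$L^2(Q)$, so we may let $n\to\infty$:
$$
0<Q[W_\infty(\tilde\beta)^{1/2}]\le Q[W_\infty(\beta)^{1/2}].
$$
The zero-one law of Section \ref{sec:not} completes the proof.
\qed

\section{Central limit theorems}\label{sec:clt}

Theorem \ref{th:main} follows from Proposition \ref{prop:beta} and the first limit
below.

\begin{theorem}\label{th:clt}
Assume weak disorder. For every bounded continuous $F:\IW\to\R$, we have in
$Q$-probability
\begin{align}
\lim_{n\to\infty}\mu_n[F(\w^{(n)})]&={\bf E}F(B),\label{eq:clt1}\\
\lim_{n\to\infty}\mu[F(\w^{(n)})]&={\bf E}F(B).\label{eq:clt2}
\end{align}
\end{theorem}

\noindent Proof: Multiplying $F$ by a constant, we may suppose that
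$f_n=F(\w^{(n)})-{\bf E}F(B)$ satisfies $|f_n|\le\frac13$ for all $n$.

\medskip
{\it Step 1}: proof of (\ref{eq:clt1}). By (\ref{eq:key}) with $f=0$, the sequence
$a_n=Q[\sqrt{W_n}]\le1$ decreases to a limit $a\ge0$. Set
$$
D_k(f)=Q\big[\sqrt{W_k}\,\{\phi(\mu_k[f])-1\}\big]\ge0.
$$
Inequality (\ref{eq:key}) reads $D_k(f)+a_k\le D_m(f)+a_m$ for $k\ge m$. Hence
\begin{equation}\label{eq:D}
D_k(f_n)\le D_m(f_n)+a_m-a\qquad\mbox{for all $k\ge m$ and all $n$.}
\end{equation}
For fixed $m$, we have $D_m(f_n)\to0$ as $n\to\infty$, by (\ref{eq:donsker}) and
dominated convergence. Take $k=n$ in (\ref{eq:D}), and let first $n$ and then $m$ tend
to infinity. We obtain $D_n(f_n)\to0$, that is,
\begin{equation}\label{eq:L1}
\sqrt{W_n}\,\{\phi(\mu_n[f_n])-1\}\longrightarrow0\quad\mbox{in }L^1(Q).
\end{equation}
Since $W_n\to W_\infty>0$ a.s., it follows that $\phi(\mu_n[f_n])\to1$ in probability.
As $\phi$ is strictly increasing in $|r|$, this means that $\mu_n[f_n]\to0$ in
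probability, which is (\ref{eq:clt1}).

\medskip
{\it Step 2}: proof of (\ref{eq:clt2}). Each $f_n$ is continuous on $\Omega$, so
$\mu_k[f_n]\to\mu[f_n]$ a.s.\ as $k\to\infty$. By Fatou's lemma in (\ref{eq:D}),
$$
Q\big[\sqrt{W_\infty}\,\{\phi(\mu[f_n])-1\}\big]\le D_m(f_n)+a_m-a.
$$
Let $n\to\infty$ and then $m\to\infty$, and conclude as in Step 1.
\qed

\begin{remark}\rm
The proof of (\ref{eq:L1}) uses only that the weights $e(t,x)$ are independent and
positive with mean one. They need not have a common law or any higher moment. They may
also vanish: Lemma \ref{lem:conc} extends by continuity to $[0,\infty)^{\Lambda_n}$,
with $\Re\sqrt G\ge0$, and we may set $\mu_n=P$ when $W_n=0$. In this generality
(\ref{eq:L1}) gives (\ref{eq:clt1}) in probability on the event $\{W_\infty>0\}$. This
includes the form of the theorem proved in \cite{Lac24}.
\end{remark}

\small
\begin{thebibliography}{99}

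\bibitem{AlZh96} S. Albeverio and X. Y. Zhou. A martingale approach to directed
polymers in a random environment. {\it J. Theoret. Probab.} {\bf 9} (1996), 171--189.

\bibitem{Bol89} E. Bolthausen. A note on the diffusion of directed polymers in a random
environment. {\it Comm. Math. Phys.} {\bf 123} (1989), 529--534.

\bibitem{Bur84} D. L. Burkholder. Boundary value problems and sharp inequalities for
martingale transforms. {\it Ann. Probab.} {\bf 12} (1984), 647--702.

\bibitem{CaHu02} P. Carmona and Y. Hu. On the partition function of a directed polymer
in a Gaussian random environment. {\it Probab. Theory Related Fields} {\bf 124} (2002),
431--457.

\bibitem{CSY03} F. Comets, T. Shiga and N. Yoshida. Directed polymers in a random
environment: path localization and strong disorder. {\it Bernoulli} {\bf 9} (2003),
705--723.

\bibitem{CY06} F. Comets and N. Yoshida. Directed polymers in random environment are
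diffusive at weak disorder. {\it Ann. Probab.} {\bf 34} (2006), 1746--1770.
arXiv:math/0411223.

\bibitem{ImSp88} J. Z. Imbrie and T. Spencer. Diffusion of directed polymers in a
random environment. {\it J. Stat. Phys.} {\bf 52} (1988), 609--626.

\bibitem{Jun21} S. Junk. Stability of weak disorder phase for directed polymer with
applications to limit theorems. arXiv:2105.04082.

\bibitem{JL26} S. Junk and H. Lacoin. Local limit theorem for directed polymers in a
random environment in the full weak disorder regime. arXiv:2611.02998.

\bibitem{Lac24} H. Lacoin. A short proof of diffusivity for the directed polymers in
the weak disorder phase. arXiv:2410.07068.

\bibitem{Lac25} H. Lacoin. The localization transition for the directed polymer in a
random environment is smooth. arXiv:2505.13382.

\bibitem{Ngu16} V. L. Nguyen. A note about domination and monotonicity in disordered
systems. arXiv:1606.01835.

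\bibitem{Pic72} S. K. Pichorides. On the best values of the constants in the theorems
of M. Riesz, Zygmund and Kolmogorov. {\it Studia Math.} {\bf 44} (1972), 165--179.

\bibitem{SoZh96} R. Song and X. Y. Zhou. A remark on diffusion of directed polymers in
random environments. {\it J. Stat. Phys.} {\bf 85} (1996), 277--289.

\bibitem{Str11} D. W. Stroock. {\it Probability Theory: An Analytic View}, 2nd edition.
Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
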